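\documentclass[pra,aps,preprint,amsmath,amssymb]{revtex4}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Resonant many-body interaction in fast soliton collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the amplitude shift in a fast collision of $N$ solitons of
the cubic nonlinear Schr\"odinger (NLS) equation with arbitrary smooth
nonlinear loss, and prove a bound on the remainder. The shift is a sum
over the integer resonances of the soliton frequencies. The existing
phase-insensitive reduced model is the zeroth term of this sum. The other
terms are of the same order and depend on the soliton phases. For
polynomial loss we give a necessary and sufficient condition for their
absence. It fails for equally spaced frequencies once $N\ge5$ for quintic
loss and $N\ge4$ for septic loss. We calculate the missing term in closed
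form for a full-overlap four-soliton collision with septic loss.
Resonances let $(2m+1)$-order loss couple $2m+2$ solitons, twice the
accepted maximum, and they change the growth of the shift with $N$. For
equally spaced in-phase solitons the leading coefficient grows like
$N\ln N$ for $m=2$ and like $N^{2m-3}$ for $m\ge3$, whereas the existing
model gives $N^{m-1}$. In these collisions the share of $(2m+2)$-pulse
interaction tends to one.
\end{abstract}
\maketitle

\section{Introduction}
\label{Introduction}
A basic question about any system of interacting objects is how many of
them take part in an elementary act of interaction. Pair forces suffice
in Newtonian gravitation, whereas three-body forces are needed for atoms
\cite{Teller43} and nuclei \cite{Fujita57}. For solitons the question can
be answered directly from the field equation. Here we answer it for fast
collisions of solitons of the cubic nonlinear Schr\"odinger (NLS) equation
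with nonlinear loss.

NLS solitons describe, among other things, light pulses in optical
waveguides, where nonlinear loss is caused by multiphoton absorption and
by saturation \cite{Malomed89,Boyd2008}. Without loss the solitons leave
every collision with their amplitudes unchanged \cite{Zakharov72}. With
nonlinear loss of strength $\epsilon$ and a large frequency spacing
$\beta$, a collision shifts the amplitudes by an amount of order
$\epsilon/\beta$. Equally spaced frequencies are of particular interest,
because they are the usual choice in multichannel transmission
\cite{MM98}.

The shift was calculated for cubic loss in Ref.~\cite{PNC2010} and for
quintic loss in Ref.~\cite{PC2012}. Peleg, Nguyen, and Glenn \cite{PNG}
then obtained a reduced model for any $N$ and any polynomial loss. Their
derivation is formal. It leads to the conclusions that the shift does not
depend on the soliton phases, and that $(2m+1)$-order loss produces
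$n$-pulse interaction only for $n\le m+1$. Later work carried the
phase-insensitive description over to pulses in linear waveguides
\cite{Nguyen2018}, to two-dimensional solitons \cite{NH2020}, to the
emitted radiation \cite{PC2019}, and to chaotic dynamics of pulse
sequences \cite{PC2026}. These extensions are built on two-pulse
collisions. On the rigorous side, two fast solitons of a conservative NLS
equation are known to survive their collision \cite{AFS}. To our
knowledge, the model of Ref.~\cite{PNG} is still the most general
description of the $N$-soliton amplitude shift, and its error has not been
estimated.

In the present paper we prove an asymptotic formula for the shift that
holds for any $N$ and any smooth loss, including saturable loss. It shows
that the model of Ref.~\cite{PNG} is the average of the true shift over
the soliton phases. We thereby justify that model for $N\le3$, for cubic
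loss, and for almost every frequency pattern. For equally spaced
frequencies, however, the model omits terms of leading order, and both
conclusions quoted above fail. This happens already in the four-soliton
and six-soliton examples of Ref.~\cite{PNG}. The omitted terms are a small
correction for four solitons, but they account for almost all of the shift
in a full-overlap collision of many in-phase solitons.

Several ingredients of our analysis are known. The resonance conditions
are those of multiphase geometric optics, where Carles, Dumas, and Sparber
pointed out that they have nontrivial solutions in one dimension for
quintic and higher nonlinearities \cite{CDS}. Gr\'ebert and Thomann used
such solutions to produce energy exchange between four Fourier modes of
the periodic quintic NLS equation \cite{GT}. Energy exchange in
three-soliton collisions under conservative perturbations was studied in
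Refs.~\cite{FKM,DKK}. The effect found here is different, since it
requires at least four solitons. We also use the evolution equation for
the Zakharov--Shabat eigenvalues \cite{Kaup76,KM77} and known estimates of
Vinogradov's mean value \cite{BB,Bourgain93,BDG}.

Section~\ref{Dynamics} presents the formula for the shift and the
criterion for phase sensitivity. Section~\ref{Analysis} applies them to
equally spaced frequencies, and Sec.~\ref{Conclusions} contains our
conclusions. The formula is proved in Appendix~\ref{AppA}. The
four-soliton integral is evaluated in Appendix~\ref{AppB}, and the growth
laws are proved in Appendix~\ref{AppC}.

\section{Resonant amplitude dynamics in $N$-soliton collisions}
\label{Dynamics}
Let the field $\psi$ depend on time $t$ and distance $z$ according to
\begin{equation}
i\partial_z\psi+\partial_t^2\psi+2|\psi|^2\psi=-i\epsilon F(\psi),
\qquad F(\psi)=G(|\psi|^2)\psi .
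\label{nls}
\end{equation}
Here $0<\epsilon\le1$, and $G$ is any infinitely differentiable function
on $[0,\infty)$. The choice $G(x)=x^m$ is $(2m+1)$-order loss. Complex
$G$ is allowed. The solitons of the unperturbed equation are
\begin{equation}
\psi_j=\eta_je^{i\chi_j}\sech x_j,\quad
x_j=\eta_j(t-y_j-2\beta_jz),\quad
\chi_j=\theta_j+\beta_jt+(\eta_j^2-\beta_j^2)z,
\label{soliton}
\end{equation}
with $\eta_j>0$ and $1\le j\le N$. We put the origin of $z$ at the
collision, so that $y_j=0$ for all $j$ means full overlap. The frequencies
are written as
\begin{equation}
\beta_j=b_j\beta+\nu_j,\qquad \beta\gg1,
\label{freq}
\end{equation}
where the $b_j$ are distinct real numbers and the $\nu_j$ are real
detunings. We solve Eq.~(\ref{nls}) on the collision interval
$-Z\le z\le Z$, with $\psi$ equal to $\Psi=\sum_l\psi_l$ at $z=-Z$. In
this section and in Appendix~\ref{AppA}, all constants may depend on $N$,
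$G$, and the $b_l,\nu_l,\eta_l,y_l$. They do not depend on $\epsilon$,
$\beta$, $Z$, or $\theta=(\theta_1,\dots,\theta_N)$.

An error estimate requires a definition of amplitude that makes sense for
a distorted pulse. We use the Zakharov--Shabat problem \cite{Zakharov72}
\begin{equation}
\partial_tv_1=-i\zeta v_1+\psi v_2,\qquad
\partial_tv_2=i\zeta v_2-\psi^*v_1 .
\label{ZS}
\end{equation}
We will show that it has exactly one eigenvalue $\zeta_j(z)$ within
distance $\eta_j/4$ of $(i\eta_j-\beta_j)/2$. The amplitude of the $j$th
soliton is $\tilde\eta_j(z)=2\im\zeta_j(z)$, which is exactly conserved in
the absence of loss. The collision-induced shift is the change in
$\tilde\eta_j$ with the single-pulse decay removed:
\begin{equation}
\Delta\eta_j=\tilde\eta_j(Z)-\tilde\eta_j(-Z)
+2Z\epsilon\,\re\int\psi_j^*F(\psi_j)\,dt .
\label{shift}
\end{equation}
Integrals without limits extend over the real line.

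The calculation of $\Delta\eta_j$ has four steps, which are carried out in
Appendix~\ref{AppA}. (1) We bound $\psi-\Psi$ on the collision interval.
(2) We show that the eigenfunction for $\zeta_j$ stays close to the
one-soliton eigenfunction even while the pulses overlap. (3) We insert
this information into the exact equation for $\zeta_j$ and obtain
\begin{equation}
\frac{d\tilde\eta_j}{dz}=-\epsilon\,\re\int\psi_j^*F(\Psi)\,dt
+O(\epsilon/\beta+\epsilon^2Z).
\label{rate}
\end{equation}
(4) We integrate Eq.~(\ref{rate}) over $z$ and estimate the oscillating
terms.

To state the outcome we introduce $s=\beta z$. Up to corrections of order
$Z$, the $l$th soliton equals $a_le^{i\phi_l}$, where
\begin{equation}
a_l=\eta_l\sech[\eta_l(t-y_l-2b_ls)],\qquad
\phi_l=\theta_l+\nu_l(t-2b_ls)+\beta(b_lt-b_l^2s).
\label{envelope}
\end{equation}
The interaction part of the integrand in Eq.~(\ref{rate}) is
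$H_j(\psi_1,\dots,\psi_N)$, where
\begin{equation}
H_j(u_1,\dots,u_N)=u_j^*\Big[F\Big(\sum_lu_l\Big)-F(u_j)\Big].
\label{H}
\end{equation}
Regarding the $\phi_l$ as independent angles, we expand
\begin{equation}
H_j(a_1e^{i\phi_1},\dots,a_Ne^{i\phi_N})
=\sum_{k\in\mathbb Z^N}h_{jk}(t,s)e^{ik\cdot\phi}.
\label{Fourier}
\end{equation}
A common phase rotation leaves $H_j$ unchanged, so only vectors with
$\sum_lk_l=0$ occur. By Eq.~(\ref{envelope}), such a term is free of fast
oscillations exactly when $k$ belongs to the resonance lattice
\begin{equation}
\Lambda=\Big\{k\in\mathbb Z^N:\
\sum_lk_l=\sum_lk_lb_l=\sum_lk_lb_l^2=0\Big\}.
\label{lattice}
\end{equation}

Our main result is the following. {\it There are positive constants
$\beta_0$, $Z_0$, $C$, and $c$ such that, for $\beta\ge\beta_0$,
$0<Z\le Z_0$, $0<\epsilon\le1$, and all $\theta$, the solution $\psi$ and
the eigenvalues $\zeta_j$ exist on $[-Z,Z]$, and}
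\begin{equation}
\Delta\eta_j=-\frac{\epsilon}{\beta}\,\big[D_j(\theta)+\mathcal E_j\big],
\qquad
|\mathcal E_j|\le C\big[Z+\epsilon\beta Z^2+e^{-c\beta Z}
+\omega(\beta)\big],
\label{main}
\end{equation}
{\it where $D_j$ is the absolutely convergent sum}
\begin{equation}
D_j(\theta)=\re\sum_{k\in\Lambda}e^{ik\cdot\theta}
\iint h_{jk}(t,s)\exp\Big[i\sum_lk_l\nu_l(t-2b_ls)\Big]dt\,ds .
\label{D}
\end{equation}
{\it The function $\omega(\beta)$ tends to zero as $\beta\to\infty$. It is
$O(1/\beta)$ if $G$ is a polynomial or if the $b_l$ are integers.}

The remainder vanishes in the limit $\beta Z\to\infty$, $Z\to0$,
$\epsilon\beta Z^2\to0$. The first condition says that the solitons are
well separated at both ends of the interval. For instance, take
$Z=(\ln\beta)/(c\beta)$. If $G$ is a polynomial or the $b_l$ are integers,
the error in $\Delta\eta_j$ is then $O(\epsilon\beta^{-2}\ln^2\beta)$. No
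relation between $\epsilon$ and $\beta$ is required.

For $G(x)=x^m$ the sum (\ref{D}) is finite. Let $p$ and $q$ be vectors of
$N$ nonnegative integers, each with sum $m+1$, and let
$M_p=(m+1)!/\prod_lp_l!$. By the multinomial formula, the coefficient of
$\prod_lu_l^{p_l}u_l^{*q_l}$ in $u_j^*F(\sum_lu_l)$ is
$q_jM_pM_q/(m+1)$. Taking the real part and symmetrizing in $p$ and $q$,
we find
\begin{eqnarray}
D_j(\theta)&=&{\sum_{p-q\in\Lambda}}'\ \frac{p_j+q_j}{2m+2}\,M_pM_q
\iint\prod_la_l^{p_l+q_l}
\nonumber\\
&&\times\cos\Big\{\sum_l(p_l-q_l)[\theta_l+\nu_l(t-2b_ls)]\Big\}dt\,ds .
\label{Dm}
\end{eqnarray}
The prime excludes the single-pulse term $p_j=q_j=m+1$. A term describes
$n$-pulse interaction if $p_l+q_l>0$ for exactly $n$ values of $l$.
Polynomial loss is covered by linearity in $G$.

We can now compare with Ref.~\cite{PNG}. The terms with $p=q$ and
$p_j\ge1$ have the coefficients
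\[
\frac{m!(m+1)!}{p_j!\,(p_j-1)!\prod_{l\ne j}(p_l!)^2},
\]
and they reproduce the amplitude shift of that paper term by term. We
denote their sum, and more generally the $k=0$ term of Eq.~(\ref{D}), by
$\bar D_j$. It is the average of $D_j(\theta)$ over independent uniform
phases. The derivation in Ref.~\cite{PNG} assumes that a product of
solitons is resonant with $\psi_j$ only if it equals $\psi_j$ times a
product of intensities. This assumption discards the nonzero vectors of
$\Lambda$.

The discarded terms are absent in three cases. First, any three columns of
the linear system in Eq.~(\ref{lattice}) form a nonsingular Vandermonde
matrix. Hence $\Lambda=\{0\}$ for $N\le3$. Second, $\Lambda=\{0\}$ for
almost every $(b_1,\dots,b_N)$, since each $k\ne0$ confines this vector to
a hyperplane. Third, two numbers are determined, up to order, by their sum
and the sum of their squares. Hence $\|k\|\equiv\sum_l|k_l|\ge6$ for every
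nonzero $k\in\Lambda$, and cubic loss, for which $\|p-q\|\le4$, has no
such terms. In all these cases $D_j=\bar D_j$, and Eq.~(\ref{main}) proves
the earlier formula.

There is also a sharp criterion. {\it Let $G$ be a polynomial of degree
$m$ with nonnegative coefficients, and let all $\nu_l=0$. Then
$D_j(\theta)$ depends on $\theta$ if and only if some nonzero
$k\in\Lambda$ satisfies}
\begin{equation}
\|k\|\le2m,\qquad\mbox{or}\qquad\|k\|=2m+2\ \mbox{ and }\ k_j\ne0 .
\label{criterion}
\end{equation}
{\it In that case $\max_\theta D_j(\theta)=D_j(0)>\bar D_j$.} To see this,
note that every term of Eq.~(\ref{Dm}) with $p_j+q_j>0$ is a positive
multiple of $\cos[(p-q)\cdot\theta]$, so there is no cancellation. The
pairs with $p-q=k$ are $p=k^++e$ and $q=k^-+e$. Here $k^\pm$ are the
positive and negative parts of $k$, and $e$ is any nonnegative integer
vector with sum $m+1-\|k\|/2$. One can achieve $p_j+q_j>0$ exactly under
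condition (\ref{criterion}). The lower powers in $G$ add no further
vectors $k$.

A nonzero $k\in\Lambda$ describes two different lists of frequencies with
equal lengths, equal sums, and equal sums of squares. For integer $b_l$
this is a solution of the Prouhet--Tarry--Escott problem of degree two
\cite{BI}. The tuning does not have to be exact. Indeed, $D_j$ is
continuous in the $\nu_l$, so the phase dependence persists for a range of
detunings that does not shrink as $\beta$ grows.

\section{Analysis of four-soliton, six-soliton, and many-soliton collisions}
\label{Analysis}
We now take equally spaced frequencies, $b_l=l$ and $\nu_l=0$. Adding a
constant to all $b_l$ changes neither $\Lambda$ nor $D_j$. The lattice
contains the vectors
\begin{equation}
(1,-3,3,-1)\qquad\mbox{and}\qquad(1,-2,0,2,-1),
\label{vectors}
\end{equation}
placed on any consecutive indices. They express the fact that the lists
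$(1,3,3,3)$ and $(2,2,2,4)$ have equal sums and equal sums of squares, as
do $(1,4,4)$ and $(2,2,5)$. For $N=4$ the lattice consists of the
multiples of the first vector. By Eq.~(\ref{criterion}), quintic loss
gives phase-dependent shifts if and only if $N\ge5$, and septic or
higher-order loss does so if and only if $N\ge4$. In the rest of this
section we consider full-overlap collisions with $\eta_l=1$ and $y_l=0$,
so that $a_l=\sech(t-2ls)$.

Consider first four solitons and septic loss, the main example of
Ref.~\cite{PNG}. The only terms of Eq.~(\ref{Dm}) with $p\ne q$ are
$p=(1,0,3,0)$, $q=(0,3,0,1)$ and the interchanged pair. Both have
$M_pM_q=16$. In Appendix~\ref{AppB} we show that
\begin{equation}
I=\iint a_1a_2^3a_3^3a_4\,dt\,ds=\frac{13\pi^2}{243}.
\label{I}
\end{equation}
With $k=(1,-3,3,-1)$ we therefore obtain
\begin{equation}
D_j(\theta)=\bar D_j+\frac{52\pi^2}{243}\,|k_j|\cos\Theta,\qquad
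\Theta=\theta_1-3\theta_2+3\theta_3-\theta_4 .
\label{four}
\end{equation}
Starting from $\Theta=0$, a change of sign of any one soliton thus changes
the shift of each inner soliton by $(104\pi^2/81)\epsilon/\beta$ to
leading order. For the initial data of Ref.~\cite{PNG}, with zero launch
phases, $\theta_l$ is a quadratic polynomial in $b_l$. Hence
$k\cdot\theta=0$ on all of $\Lambda$, and the omitted terms take their
largest value.

The size of the new term can be compared with that of the four-pulse term
kept in Ref.~\cite{PNG}. The latter is $144I_2$, where
$I_2=\iint(a_1a_2a_3a_4)^2dt\,ds$. Since $a_1a_4\le a_2a_3$ by
Eq.~(\ref{products}) below, we have $I_2\le I$. The Cauchy--Schwarz
inequality gives $I^2\le I_2\iint(a_2a_3)^4dt\,ds=8I_2/9$. For an inner
soliton the ratio $12I/(144I_2)$ therefore lies between $0.083$ and
$0.141$. The four-pulse term is reported to be $15.9\%$ of $\bar D_j$
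\cite{PNG}, so the relative modulation of the shift lies between $1.3\%$
and $2.3\%$. This may explain why no phase dependence was noticed in the
four-soliton simulations of that paper.

The same resonance acts when the perturbation is conservative. For septic
refraction, $G(x)=-ix^3$, the terms with $p=q$ have zero real part. The
remaining pair gives $D_j=-(52\pi^2/243)k_j\sin\Theta$. Four fast solitons
thus exchange energy at order $\epsilon/\beta$, while two or three do not.

For six solitons and septic loss the resonances are more numerous. At
$s=0$ all envelopes coincide, so the integrands in Eq.~(\ref{Dm}) differ
only by their coefficients when $\theta=0$. Summation over $j$ turns each
coefficient into $M_pM_q$. The terms with $p=q$ then add up to
$480+540+8640+8640=18300$. The two families (\ref{vectors}), taken with
both signs, contribute $96$ and $2112$. The vectors
$\pm(1,-2,1,-1,2,-1)$ contribute $288$, and so do
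$\pm(1,-1,-2,2,1,-1)$. At the collision point these resonances raise the
integrand of $\sum_jD_j$ by $2784/18300$, or about $15\%$.

For large $N$ the resonances change the order of magnitude of the shift.
Write $A\asymp B$ if $A/B$ lies between two positive constants that depend
only on $m$. In Appendix~\ref{AppC} we prove the following. {\it For
$G(x)=x^m$ with $m\ge2$, for all $N\ge3$, and for every soliton $j$,}
\begin{equation}
\bar D_j\asymp N^{m-1},\qquad
D_j(0)\asymp
\begin{cases}
N\ln N,& m=2,\\
N^{2m-3},& m\ge3 .
\end{cases}
\label{growth}
\end{equation}
{\it Moreover, the part $D_j^{(2m+2)}(0)$ that is due to $(2m+2)$-pulse
interaction satisfies}
\begin{equation}
\frac{D_j^{(2m+2)}(0)}{D_j(0)}=
\begin{cases}
1-O(1/\ln N),& m=2,\\
1-O(N^{-5/8}),& m\ge3 .
\end{cases}
\label{share}
\end{equation}
The phase-insensitive model therefore underestimates the in-phase shift by
an unbounded factor, of order $\ln N$ for quintic loss and $N^{m-2}$ for
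$m\ge3$. For septic loss it allows at most four-pulse interaction and
gives $N^2$. The true coefficient grows like $N^3$ and is dominated by
eight-pulse interaction. In these statements the limit $\beta\to\infty$ is
taken first, at fixed $N$.

\section{Conclusions}
\label{Conclusions}
We proved an asymptotic formula, Eqs.~(\ref{main}) and (\ref{D}), for the
amplitude shift in a fast collision of $N$ NLS solitons with any smooth
nonlinear loss. The earlier reduced model gives the average of the shift
over the soliton phases. It gives the shift itself for almost every
frequency pattern, but not in general for equally spaced frequencies.
There, resonances make the shift phase-dependent at leading order, double
the largest number of interacting pulses, and control the growth of the
in-phase shift with $N$. The criterion (\ref{criterion}) identifies the
frequency patterns that are free of these effects.

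Our results concern a single collision and are asymptotic in $\beta$. We
have not evaluated the constants in the remainder, which depend on $N$,
and we have not carried out simulations. Equation~(\ref{four}) offers a
direct test, because the single-pulse decay and $\bar D_j$ both cancel
when two collisions with different $\Theta$ are compared.

\appendix
\section{Derivation of Eq.~(\ref{main})}
\label{AppA}
We follow the four steps listed in Sec.~\ref{Dynamics}. Norms
$\|\cdot\|_p$ refer to $L^p$ in the variable $t$. We take $Z_0\le1$ and
put $\delta=\beta^{-1}+\epsilon Z$. This quantity is as small as we wish
if $\beta_0$ is large and $Z_0$ is small. For $|z|\le1$ we have
$|\psi_l|+a_l\le Ce^{-\eta_l|t-2b_ls|}$. For $l\ne l'$ the expression
$|t-2b_ls|+|t-2b_{l'}s|$ is a norm on the $(t,s)$ plane. Hence
\begin{equation}
e^{-\eta_l|t-2b_ls|}\,e^{-\eta_{l'}|t-2b_{l'}s|}\le e^{-c(|t|+|s|)},
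\qquad l\ne l'.
\label{overlap}
\end{equation}

{\it Step 1: the field.} Since $F$ is smooth and $F(0)=0$,
Eq.~(\ref{nls}) has a unique local solution that is continuous in $z$ with
values in the Sobolev space $H^3$. It can be continued as long as
$\|\psi\|_\infty$ stays bounded (Ref.~\cite{Cazenave}, Sec.~4.10). Let
$K(u)=2i|u|^2u-\epsilon F(u)$. The difference $r=\psi-\Psi$ vanishes at
$z=-Z$ and obeys
\begin{gather*}
\partial_zr=i\partial_t^2r+K(\Psi+r)-K(\Psi)+R,\\
R=2i\Big(|\Psi|^2\Psi-\sum_l|\psi_l|^2\psi_l\Big)-\epsilon F(\Psi).
\end{gather*}
Each term in the large parentheses contains two different solitons. By
Eq.~(\ref{overlap}), $\|R\|_1+\|R\|_2\le C(e^{-c\beta|z|}+\epsilon)$. As
long as $\|r\|_\infty\le1$, we have $|K(\Psi+r)-K(\Psi)|\le C|r|$.
Duhamel's formula and Gronwall's inequality then give
\begin{equation}
\|r(z)\|_2\le C\int_{-Z}^{Z}\|R\|_2\,dz'\le C\delta .
\label{L2}
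\end{equation}

It remains to verify that $\|r\|_\infty\le1$. The function
$K_1(u)=K(u)+\epsilon G(0)u$ satisfies
$|K_1(u)-K_1(u')|\le C(|u|+|u'|)|u-u'|$ on bounded sets. The propagator
$\exp\{z[i\partial_t^2-\epsilon G(0)]\}$ maps $L^1$ to $L^\infty$ with
norm at most $Cz^{-1/2}$ for $0<z\le2$. Therefore
\[
\|r(z)\|_\infty\le C\int_{-Z}^{z}
\frac{(\|\Psi\|_2+\|r\|_2)\|r\|_2+\|R\|_1}{(z-z')^{1/2}}\,dz'
\le CZ^{1/2}.
\]
For small $Z_0$ the right-hand side is less than $1/2$. By continuity,
$\|r\|_\infty$ never reaches $1$. The solution thus exists on $[-Z,Z]$,
where it satisfies Eq.~(\ref{L2}) and $\|\psi\|_\infty\le C$.

{\it Step 2: the eigenfunction.} Fix $j$ and $z$, and let
$\sigma_3=\mathrm{diag}(1,-1)$. For a function $V(t)$ define
\[
Q_V=\begin{pmatrix}0&V\\-V^*&0\end{pmatrix},\qquad
L_V=i\sigma_3(\partial_t-Q_V),\qquad
T_V=\partial_t+i\lambda\sigma_3-Q_V .
\]
Then $T_V=-i\sigma_3(L_V-\lambda)$, and Eq.~(\ref{ZS}) reads
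$L_\psi v=\zeta v$. The operators act in $L^2$ with domain $H^1$.
Conjugation by the unitary matrix $e^{i\chi_j\sigma_3/2}$ replaces $\psi$
by $V=\psi e^{-i\chi_j}$ and $\zeta$ by $\lambda=\zeta+\beta_j/2$.

Let $V_0=\eta_j\sech x_j$. The spectrum of $L_{V_0}$ consists of the real
axis and the algebraically simple eigenvalues $\pm i\eta_j/2$
\cite{Zakharov72}. Consequently $T_{V_0}^{-1}:L^2\to H^1$ is uniformly
bounded on the circle $\Gamma$ given by $|\lambda-i\eta_j/2|=\eta_j/4$. By
translation invariance the bound does not depend on the position of the
soliton.

The difference $V-V_0$ is not small, but its large part oscillates
rapidly. We remove this part by means of the function
\[
g=\sum_{l\ne j}\frac{\psi_le^{-i\chi_j}}{i(\beta_l-\beta_j)} .
\]
It satisfies $\|g\|_2+\|g\|_\infty\le C/\beta$ and, by Eq.~(\ref{L2}),
$\|V-V_0-\partial_tg\|_2\le C\delta$. Direct multiplication gives
$T_V(1+Q_g)=(1+Q_g)(T_{V_0}-E)$, where $E$ is the matrix function
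determined by
\[
(1+Q_g)E=Q_{V-V_0-\partial_tg}+i\lambda[Q_g,\sigma_3]
+Q_VQ_g-Q_gQ_{V_0}.
\]
Thus $\|E\|_2\le C\delta$ on $\Gamma$. Since $H^1\subset L^\infty$, the
operator $ET_{V_0}^{-1}$ has norm $O(\delta)$ in $L^2$. Multiplication by
$1+Q_g$ is a bijection of $H^1$, and in $L^2$ it differs from the identity
by $O(1/\beta)$. It follows that $T_V$ is invertible on $\Gamma$, with
\[
T_V^{-1}=(1+Q_g)T_{V_0}^{-1}\big(1-ET_{V_0}^{-1}\big)^{-1}(1+Q_g)^{-1}
=T_{V_0}^{-1}+O(\delta)
\]
in the operator norm of $L^2$.

Integrating the resolvents around $\Gamma$, we see that the spectral
projections of $L_V$ and $L_{V_0}$ differ by $O(\delta)$. Projections at
distance less than one have equal rank \cite{Kato}. So $L_V$ has exactly
one eigenvalue inside $\Gamma$, and it is simple. This defines $\zeta_j$.
We apply the projection to the eigenfunction of $L_{V_0}$ and undo the
conjugation. The result is an eigenfunction $v$ of Eq.~(\ref{ZS}) with
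\begin{equation}
\|v-v^{(0)}\|_2\le C\delta,\qquad
v^{(0)}=\sech x_j
\begin{pmatrix}e^{(i\chi_j-x_j)/2}\\-e^{-(i\chi_j-x_j)/2}\end{pmatrix}.
\label{eigenfunction}
\end{equation}

{\it Step 3: the eigenvalue.} By Eq.~(\ref{nls}), $\psi$ is continuously
differentiable in $z$ with values in $H^1\subset L^\infty$. The simple
eigenvalue $\zeta_j$ is therefore continuously differentiable, and so is a
local choice of its eigenfunction in $H^1$. Differentiation of
Eq.~(\ref{ZS}) with respect to $z$ gives
\begin{equation}
\partial_t(v_2\partial_zv_1-v_1\partial_zv_2)
=-2i\frac{d\zeta_j}{dz}v_1v_2+v_2^2\partial_z\psi+v_1^2\partial_z\psi^* .
\label{Wronskian}
\end{equation}
We substitute
$\partial_z\psi=i(\partial_t^2\psi+2|\psi|^2\psi)-\epsilon F(\psi)$. By
Eq.~(\ref{ZS}), the part of the last two terms that does not contain
$\epsilon$ equals
\[
i\partial_t\big[v_2^2\partial_t\psi-v_1^2\partial_t\psi^*
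-2i\zeta_j(\psi v_2^2+\psi^*v_1^2)+(2|\psi|^2-4\zeta_j^2)v_1v_2\big].
\]
Integration of Eq.~(\ref{Wronskian}) over $t$ thus yields the known exact
relation \cite{Kaup76,KM77}
\begin{equation}
2i\frac{d\zeta_j}{dz}\int v_1v_2\,dt
=-\epsilon\int\big[F(\psi)v_2^2+F(\psi)^*v_1^2\big]dt .
\label{exact}
\end{equation}
It does not depend on the normalization of $v$, so we may use
Eq.~(\ref{eigenfunction}). We have $\|F(\psi)\|_\infty\le C$ and
$\|F(\psi)-F(\Psi)\|_2\le C\delta$. Replacing $v$ by $v^{(0)}$ and then
$\psi$ by $\Psi$ therefore changes each integral by $O(\delta)$. Since
$\int v_1^{(0)}v_2^{(0)}dt=-2/\eta_j$, we get
\[
\frac{d\zeta_j}{dz}=\frac{\epsilon\eta_j}{4i}\int
\big[F(\Psi)e^{x_j-i\chi_j}+F(\Psi)^*e^{i\chi_j-x_j}\big]\sech^2x_j\,dt
+O(\epsilon\delta).
\]
Twice the imaginary part of this equation is Eq.~(\ref{rate}).

{\it Step 4: the oscillating terms.} Equations~(\ref{shift}) and
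(\ref{rate}) give
\begin{equation}
\Delta\eta_j=-\frac{\epsilon}{\beta}\Big[\re\int_{-\beta Z}^{\beta Z}ds
\int dt\,H_j(\psi_1,\dots,\psi_N)+O(Z+\epsilon\beta Z^2)\Big].
\label{integrated}
\end{equation}
By the fundamental theorem of calculus,
$H_j=u_j^*\sum_{l\ne j}(u_lf_1+u_l^*f_2)$, where $f_1$ and $f_2$ are
smooth functions of $u_1,\dots,u_N$. Every term contains two different
solitons, so Eq.~(\ref{overlap}) applies to it.

The soliton $\psi_l$ differs from $a_le^{i\phi_l}$ by a displacement
$2\nu_lz$ of its envelope and by a phase $(\eta_l^2-\nu_l^2)z$. Hence
$|\psi_l-a_le^{i\phi_l}|\le CZe^{-\eta_l|t-2b_ls|}$. Replacing each
$\psi_l$ by $a_le^{i\phi_l}$ changes the integral in
Eq.~(\ref{integrated}) by $O(Z)$. Extending it afterwards to all $s$
changes it by $O(e^{-c\beta Z})$.

Differentiation of the left-hand side of Eq.~(\ref{Fourier}) with respect
to the independent variables $t$, $s$, and $\phi_l$ preserves the bound
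$Ce^{-c(|t|+|s|)}$. Integration by parts in the angles thus gives
\[
|h_{jk}|+|\partial_th_{jk}|+|\partial_sh_{jk}|
\le C(1+\|k\|)^{-N-2}e^{-c(|t|+|s|)} .
\]
We may therefore integrate the series (\ref{Fourier}) term by term, with
$\phi_l$ given by Eq.~(\ref{envelope}). The terms with $k\in\Lambda$ give
$D_j(\theta)$. For every other nonzero term the number
$d_k=|\sum_lk_lb_l|+|\sum_lk_lb_l^2|$ is positive. One integration by
parts in $t$ or in $s$ bounds this term by
$C(1+\|k\|)^{-N-1}(1+\beta d_k)^{-1}$. The sum of these bounds over all
such $k$ defines $\omega(\beta)$, which tends to zero by dominated
convergence. If $G$ is a polynomial, the sum is finite. If the $b_l$ are
integers, then $d_k\ge1$. In both cases $\omega(\beta)=O(1/\beta)$. This
proves Eq.~(\ref{main}).

\section{Derivation of Eq.~(\ref{I})}
\label{AppB}
Put $X=2(t-5s)$ and $S=2s$. Then
\begin{equation}
a_1a_4=\frac{2}{\cosh X+\cosh3S},\qquad
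a_2a_3=\frac{2}{\cosh X+\cosh S},
\label{products}
\end{equation}
and hence
\[
I=8\int_0^\infty dS\int
\frac{dX}{(\cosh X+\cosh3S)(\cosh X+\cosh S)^3}.
\]
The integrals $P_n(S)=\int(\cosh X+\cosh S)^{-n}dX$ follow from
$P_1=2S/\sinh S$ by differentiation with respect to $\cosh S$:
\[
P_2=\frac{2(S\cosh S-\sinh S)}{\sinh^3S},\qquad
P_3=\frac{S(2\cosh^2S+1)-3\cosh S\sinh S}{\sinh^5S}.
\]
Let $\xi=\sinh^2S$ and $B=\cosh3S-\cosh S=4\xi\cosh S$. By partial
fractions, the inner integral is
$P_3/B-P_2/B^2+[P_1(S)-P_1(3S)]/B^3$. Collecting terms, we obtain
\begin{equation}
I=\int_0^\infty\Big[\frac S2\frac{dU}{dS}
-\frac{6\xi+5}{\xi^3(1+\xi)}\Big]dS,\qquad
\frac{dU}{d\xi}=\frac{16(1+\xi)^3-1}{\xi^4(1+\xi)^2(4\xi+3)}.
\label{single}
\end{equation}
We take $U=U_1+U_2$, with
\begin{gather*}
U_1=-\frac{5}{3\xi^3}+\frac{1}{3\xi^2}+\frac{1}{9\xi}-\frac{1}{1+\xi},\\
U_2=\frac{40}{27}\ln\xi-\frac{256}{27}\ln\Big(\xi+\frac34\Big)
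+8\ln(\xi+1).
\end{gather*}
The integrand in Eq.~(\ref{single}) equals $d(SU/2+W)/dS-U_2/2$, where
\[
W=\frac{1}{18}\big(15\coth^5S-43\coth^3S+37\coth S-9\tanh S\big).
\]
The function $SU/2+W$ vanishes as $S\to\infty$. It has a finite limit as
$S\to0$, because its derivative is integrable there. This limit is zero,
since $SU_2\to0$ and $SU_1/2+W$ is an odd meromorphic function. Thus
$I=-\frac12\int_0^\infty U_2\,dS$.

Finally, $4(\xi+\sin^2\alpha)=e^{2S}|1-e^{-2S+2i\alpha}|^2$, and the
coefficients of the three logarithms add up to zero. Also,
\[
\int_0^\infty\ln|1-e^{-2S+2i\alpha}|^2dS
=-\sum_{n\ge1}\frac{\cos2n\alpha}{n^2},
\]
which equals $-\pi^2/6$, $\pi^2/18$, and $\pi^2/12$ for $\alpha=0$,
$\pi/3$, and $\pi/2$. Therefore
\[
I=\frac{\pi^2}{2}\Big(\frac{40}{162}+\frac{256}{486}-\frac23\Big)
=\frac{13\pi^2}{243}.
\]

\section{Derivation of Eqs.~(\ref{growth}) and (\ref{share})}
\label{AppC}
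In this Appendix the constants depend only on $\mu=m+1\ge3$. Call a list
of integers $\ell=(l_1,\dots,l_{2\mu})$ resonant if its two halves have
equal sums and equal sums of squares. Expanding $H_j$ without collecting
equal terms, we find that $D_j(0)$ is the sum of the weights
\[
w(\ell)=\iint\prod_{i=1}^{2\mu}\sech(t-2l_is)\,dt\,ds
\]
over all nonconstant resonant lists with entries in $[1,N]$ and with
$l_{2\mu}=j$. The lists whose halves are permutations of each other give
$\bar D_j$. The lists with distinct entries give $D_j^{(2m+2)}(0)$.

Let $d=\max_il_i-\min_il_i$. Keeping only the two factors with extreme
$l_i$, we get $w\le\pi^2/(2d)$. The set on which the arguments of these
two factors lie in $[-1,1]$ has area $2/d$. On this set all the other
arguments lie in $[-1,1]$ as well. Hence $w(\ell)\asymp1/d$.

Consider a class of nonconstant resonant lists that is invariant under
translation, reflection, permutations within each half, and exchange of
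the halves. Let $A(X)$ count its members with entries in $[1,X]$, and let
$D_j^A$ be its contribution to $D_j(0)$. We claim that
\begin{equation}
c\,\frac{A(\lceil N/2\rceil)}{N^2}\le D_j^A\le
C\sum_{X=1,2,4,\dots;\ X<2N}\frac{A(3X)}{X^2}.
\label{counting}
\end{equation}
For the upper bound, take the members with $l_{2\mu}=j$ and $X/2<d\le X$.
Translate each of them so that its last entry takes the $X$ values
$X+1,\dots,2X$. The resulting lists are distinct and have entries in
$[1,3X]$. There are thus at most $A(3X)/X$ such members, and each has
weight at most $C/X$.

For the lower bound, put $X=\lceil N/2\rceil$. By reflection we may assume
that $j\le X$. The symmetries of the class move any entry to the last
place. So the last entry is minimal in at least $A(X)/(2\mu)$ of the
members counted by $A(X)$. Translate these so that their last entry is
$j$. This map is at most $X$-to-one. Its images have entries in
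$[j,j+X-1]\subset[1,N]$ and weights at least $c/X$. This proves
Eq.~(\ref{counting}).

The number of all resonant lists with entries in $[1,X]$ is the quadratic
Vinogradov mean value
\[
J_\mu(X)=\int_{[0,1]^2}|f(\alpha)|^{2\mu}d\alpha,\qquad
f(\alpha)=\sum_{l=1}^Xe^{2\pi i(\alpha_1l+\alpha_2l^2)} .
\]
We use two known estimates, valid for $X\ge2$. The first is
$J_3(X)\asymp X^3\ln X$ \cite{BB}. The second is
$J_\mu(X)\asymp X^{2\mu-3}$ for $\mu\ge4$ \cite{Bourgain93,BDG}. The class
of all nonconstant resonant lists has $A(X)=J_\mu(X)-X$. The class that
gives $\bar D_j$ has $X^\mu-X\le A(X)\le\mu!\,X^\mu$. Substitution into
Eq.~(\ref{counting}) yields Eq.~(\ref{growth}), because each sum over $X$
is dominated by its last term.

It remains to bound the class of lists with a repeated entry. If two equal
entries lie in different halves, they cancel from both resonance
conditions. There are at most $\mu^2XJ_{\mu-1}(X)$ such lists. If they lie
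in the same half, H\"older's inequality bounds the number of lists by
\[
\mu(\mu-1)\int_{[0,1]^2}|f(2\alpha)|\,|f(\alpha)|^{2\mu-2}d\alpha
\le\mu(\mu-1)J_\mu(X)^{1-1/(2\mu)} .
\]
Together with $J_2(X)\le2X^2$, these bounds give $A(X)\le CX^3$ for
$\mu=3$ and $A(X)\le CX^{2\mu-3-5/8}$ for $\mu\ge4$. By
Eq.~(\ref{counting}), this class contributes at most $CN$ for $m=2$ and at
most $CN^{2m-3-5/8}$ for $m\ge3$. Division by $D_j(0)$ gives
Eq.~(\ref{share}).

\end{document}
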